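\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{enumitem}
\setlist{leftmargin=2.2em,itemsep=0.2em,topsep=0.2em}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Jobs}{\mathcal{J}}
\newcommand{\EDD}{\textsc{EDD}}
\newcommand{\SPT}{\textsc{SPT}}

\title{A Short Proof of the Block--Island Decomposition\\ for $k$-Sum Lateness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-sum lateness problem, $n$ jobs with nonnegative processing times and
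real due dates are sequenced on one machine so that their $k$ largest lateness
values have minimum sum. Arancibia-Castillo and Soto proved that some optimal
schedule has a block--island decomposition. They deduced an $O(k^2n^{k+2})$
algorithm and thereby settled a conjecture of Woeginger.

We derive the decomposition from one extremal choice and one exchange lemma.
When the jobs are numbered by due date, the optimal schedule that is
lexicographically largest from the end has all the required properties.

We also replace their dynamic programs by a greedy sweep. A direct
implementation solves the problem in $O(kn^{k+1})$ time. A more careful one
takes $O(n\log n+k^2D^k)$ time on instances with $D$ distinct due dates. In
particular, $k$-sum lateness and $k$-sum tardiness are solvable in $O(n^k)$ time
for every fixed $k\ge2$.
\end{abstract}

\section{Introduction}

Suppose that jobs with processing times $p_j\ge0$ and due dates
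$d_j\in\mathbb{R}$ run one after another on a single machine. The
\emph{lateness} of a job is its completion time minus its due date, and its
\emph{tardiness} is the positive part of its lateness. Sorting by earliest due
date (\EDD{}) minimizes the largest lateness \cite{Jackson}, and sorting by
shortest processing time (\SPT{}) minimizes the sum of all lateness values
\cite{Smith}.

\paragraph{The optimization problem.}
The \emph{$k$-sum lateness} problem lies between these two: only the $k$ largest
lateness values are summed. Arancibia-Castillo and Soto \cite{AS} showed that it
is weakly NP-hard when $k$ is unrestricted. Their main structural theorem, the
\emph{block--island decomposition}, says that some optimal schedule follows the
\EDD{} order apart from $k$ jobs of largest lateness. These $k$ jobs are the
longest in their due-date classes, and they never separate two of the other jobs
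with a common due date. Their $O(k^2n^{k+2})$ algorithm and their FPT algorithm
both rest on this theorem.

\paragraph{Why the proof becomes shorter.}
The proof in \cite{AS} passes through five lemmas and two intermediate theorems.
It perturbs the processing times, minimizes total lateness among the optima to
obtain a dominance property, and then maximizes total lateness among the optima
with that property. For each block exchange, it must follow the changes in the
top-$k$ set and check that dominance survives.

Two observations remove this work. First, both exchanges that we need move a job
that is later in the \EDD{} order into the last position they alter. One
lexicographic choice of the optimum therefore excludes both at once. Neither has
to preserve what the other achieves, and equal or zero processing times need no
perturbation. Second, once the $k$-th largest lateness is frozen as a threshold,
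an exchange can be priced job by job, without reference to the new top-$k$ set.

\paragraph{Our contributions.}
Write $D$ for the number of distinct due dates.
\begin{itemize}
\item \textbf{Structure.} We prove the block--island decomposition
\cite[Theorem~5.13]{AS} in full from a single lemma
(Lemma~\ref{lem:inversion} and Theorem~\ref{thm:block}).

\item \textbf{Fixed $k$.} We give an $O(kn^{k+1})$ algorithm
(Theorem~\ref{thm:xp}), which implies the $O(k^2n^{k+2})$ bound of
\cite[Theorem~5.14]{AS}. It guesses no threshold and uses no dynamic program.

\item \textbf{FPT algorithm.} The same method can be made to run in
$O(n\log n+k^2D^k)$ time (Theorem~\ref{thm:fpt}), compared with
$O(n\log n+k^2D^{k+2})$ in \cite[Theorem~5.16]{AS}. This yields an $O(n^k)$
algorithm for $k$-sum tardiness for each fixed $k\ge2$
(Corollary~\ref{cor:tardiness}).
\end{itemize}
The only result used without proof is a standard range-maximum data structure.
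It serves for the last speed-up in Theorem~\ref{thm:fpt} and is not needed to
recover the bounds of \cite{AS}.

\paragraph{Organization.}
Notation is collected in Section~\ref{sec:prelim}. The decomposition is proved
in Section~\ref{sec:structured}, and the algorithms follow in
Section~\ref{sec:algorithms}. Section~\ref{sec:conclusions} lists open problems.

\paragraph{Related work.}
Our two exchanges are classical for total tardiness. Postponing a job that stays
on time goes back to Elmaghraby \cite{Elmaghraby}, and swapping a dominated pair
goes back to Emmons \cite{Emmons}. Lawler \cite{Lawler} combined the two on the
way to his pseudopolynomial algorithm, and versions of both appear in \cite{AS}.
The threshold formula for a sum of $k$ largest values is also standard; see
Ogryczak and Tamir \cite{OT}. It is used in \cite[Section~4]{AS} for
pseudopolynomial, approximation and XP algorithms, which we do not revisit, but
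it plays no part in the structural proof there.

Woeginger \cite{Woeginger} solved $k$-sum tardiness for fixed $k$ in
$O(n^{2k-1})$ time by searching near the \EDD{} order. As reported in
\cite{AS}, he conjectured a bound $O(n^{k+c})$ with $c$ constant.
Arancibia-Castillo and Soto proved this with $c=2$, and we obtain $c=0$ for
$k\ge2$. From their paper we take the plan of guessing the jobs of largest
lateness in order and merging them with the rest. The encoding of a guess by a
word, the treatment of blocks as units, and the dummy-job reduction are also
theirs. Our sweep is in the spirit of the enumeration of nondominated schedules
for two competing agents by Agnetis, Mirchandani, Pacciarelli, and Pacifici
\cite{AMPP}, in which the jobs of one agent overtake those of the other in one
direction only.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Instance and schedules.}
We are given a set $\Jobs$ of $n$ jobs, numbers $p_j\ge0$ and $d_j\in\mathbb{R}$
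for $j\in\Jobs$, and an integer $k\in[n]=\{1,\dots,n\}$. A \emph{schedule} $Q$
is an ordering of $\Jobs$. The completion time $C_j(Q)$ is the total processing
time of $j$ and its predecessors, and $L_j(Q)=C_j(Q)-d_j$. The words
``precede'' and ``predecessor'' do not imply adjacency. We denote the distinct
due dates by $\delta_1<\dots<\delta_D$ and their classes by
$J_h=\{j:d_j=\delta_h\}$.

\paragraph{Tie-breaking.}
The \emph{lexicographic \SPT{} order} $\prec_p$ compares jobs by processing time
and resolves ties by an arbitrary fixed order. We number the jobs $1,\dots,n$ in
\EDD{} order, resolving ties by $\prec_p$. Thus $i<j$ implies $d_i\le d_j$, and
each class $J_h$ is an interval of integers on which $<$ agrees with $\prec_p$.

\paragraph{Input model.}
Running times count exact arithmetic operations and comparisons on a
random-access machine. The structural results hold for real data.

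\paragraph{The top-$k$ objective.}
Write $L_{(t)}(Q)$ for the $t$-th largest lateness in $Q$, and
$x_+=\max\{x,0\}$. The $k$-sum lateness and $k$-sum tardiness of $Q$ are
\[
\lambda_k(Q)=\sum_{t=1}^kL_{(t)}(Q)
\qquad\text{and}\qquad
\tau_k(Q)=\sum_{t=1}^k\bigl(L_{(t)}(Q)\bigr)_+ .
\]
A schedule is \emph{optimal} if it minimizes $\lambda_k$. A \emph{top-$k$ set}
for $Q$ is a set of $k$ jobs, each at least as late as every job outside the
set. For $r\in\mathbb{R}$, put
\[
f_r(Q)=kr+\sum_{j\in\Jobs}\bigl(L_j(Q)-r\bigr)_+ .
\]
Then
\begin{equation}
\label{eq:threshold}
\lambda_k(Q)\le f_r(Q),\qquad\text{with equality when } r=L_{(k)}(Q).
\end{equation}
To see this, sum $L\le r+(L-r)_+$ over the $k$ largest lateness values $L$, and
add the nonnegative terms of the other jobs. When $r=L_{(k)}(Q)$, the $k$
inequalities are tight and the other terms vanish.

\section{Combinatorial structure of optimal schedules}

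\subsection{Structured optimal solutions}
\label{sec:structured}

\begin{definition}[Canonical optimum]
Among the optimal schedules, keep those whose last job has the largest number.
Among these, keep those whose second-to-last job has the largest number, and so
on. The schedule that remains is the \emph{canonical optimum}.
\end{definition}

From now on, $S$ is the canonical optimum and $\theta=L_{(k)}(S)$. We abbreviate
$C_j(S)$ and $L_j(S)$ to $C_j$ and $L_j$.

\begin{lemma}[Inverted pairs]
\label{lem:inversion}
If $j$ precedes $i$ in $S$ and $j>i$, then
\[
\text{\textup{(a)}}\quad C_i-d_j>\theta
\qquad\text{and}\qquad
\text{\textup{(b)}}\quad p_j<p_i .
\]
\end{lemma}

\begin{proof}
Suppose that (a) or (b) fails. We construct a schedule $Q$ with
$f_\theta(Q)\le f_\theta(S)$ that has $j$ in the position of $i$ and agrees with
$S$ in all later positions. By~\eqref{eq:threshold},
\[
\lambda_k(Q)\le f_\theta(Q)\le f_\theta(S)=\lambda_k(S),
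\]
so $Q$ is optimal. Since $j>i$, this contradicts the choice of $S$.

If (a) fails, remove $j$ and reinsert it directly after $i$. Then $j$ completes
at time $C_i\le d_j+\theta$, so its term in $f_\theta$ is zero. No other job is
delayed.

If (b) fails, swap $i$ and $j$. Then $j$ completes at time $C_i$. Since
$p_i\le p_j$, job $i$ completes by time $C_j$, and no job other than $j$ is
delayed. The term of $j$ in $f_\theta$ grows by the length of
$[C_j,C_i]\cap[d_j+\theta,\infty)$. The term of $i$ drops by at least the length
of $[C_j,C_i]\cap[d_i+\theta,\infty)$. The second set contains the first,
because $d_i\le d_j$.
\end{proof}

Rank the jobs from largest to smallest lateness in $S$. In a tie, the job in the
later position ranks higher. Let $X_t$ consist of the $t$ highest-ranked jobs,
so that $X_k$ is a top-$k$ set for $S$. The case $X=X_k$ of the next theorem is
the theorem of Arancibia-Castillo and Soto. Our algorithms use the case
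$X=X_{k-1}$, which has the same proof.

\begin{theorem}[Block--island decomposition]
\label{thm:block}
Let $X$ be $X_k$ or $X_{k-1}$, and put $B_h=J_h\setminus X$ for $h\in[D]$. The
optimal schedule $S$ has the following properties.
\begin{enumerate}
\item It is \emph{increasing}: if $i\prec_p j$ and $d_i\le d_j$, then $i$
precedes $j$.
\item It has the form
\[
S=I_0\mid B_1\mid I_1\mid B_2\mid\cdots\mid B_D\mid I_D,
\]
where the \emph{islands} $I_h$ contain only jobs of $X$. Empty \emph{blocks}
$B_h$ and empty islands are allowed.
\item In the order $\prec_p$, the set $B_h$ is a prefix of $J_h$ and
$X\cap J_h$ is the complementary suffix.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Property 1.} If $i\prec_p j$ and $d_i\le d_j$, then $i<j$ and
$p_i\le p_j$. By Lemma~\ref{lem:inversion}(b), $j$ cannot precede $i$.

\emph{Property 3.} By Property~1, the jobs of $J_h$ appear in $S$ in the order
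$\prec_p$. Of any two of them, the later one has at least the same lateness and
wins a tie, so it ranks higher. Hence $X\cap J_h$ is a suffix of $J_h$. In
particular, $B_h$ is an interval of integers.

\emph{Property 2.} Let $w\notin X$, so that $L_w\le\theta$. Every predecessor
$v$ of $w$ satisfies $v<w$, since $v>w$ would give
$C_w-d_v\le L_w\le\theta$, contrary to Lemma~\ref{lem:inversion}(a). Thus the
jobs outside $X$ appear in \EDD{} order.

Now suppose that $u,v,w$ appear in this order in $S$, with $u,w\in B_h$. We have
just seen that $v<w$. Also $C_v-d_u\le C_w-d_w\le\theta$, so $u<v$ by
Lemma~\ref{lem:inversion}(a). As $B_h$ is an interval, $v\in B_h$. Each block
therefore occupies consecutive positions. The remaining positions hold the jobs
of $X$ and form the islands.
\end{proof}

\subsection{Algorithmic consequences}
\label{sec:algorithms}

\subsubsection{An XP algorithm for fixed \texorpdfstring{$k$}{k}}

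Split the jobs into two lists $Z=(z_1,\dots,z_{k-1})$ and $Y=(y_1,\dots,y_m)$,
where $m\ge1$. A \emph{merge} is a schedule that contains both lists as
subsequences. For a merge $Q$, define
\[
\rho(Q)=\max_{y\in Y}L_y(Q),
\qquad
g(Q)=\rho(Q)+\sum_{z\in Z}\max\{L_z(Q),\rho(Q)\}.
\]
We call $g(Q)$ the \emph{score} of $Q$. It equals $f_{\rho(Q)}(Q)$, so
$\lambda_k(Q)\le g(Q)$ by~\eqref{eq:threshold}. Algorithm~\ref{alg:sweep}
minimizes the score by repeatedly advancing a job of largest lateness in $Y$.

\begin{algorithm}[htbp]
\caption{The sweep for two lists $Z$ and $Y$}
\label{alg:sweep}
\DontPrintSemicolon
$Q\leftarrow$ the list $Z$ followed by the list $Y$\;
\While{true}{
  Compute $g(Q)$, and choose $y\in Y$ with $L_y(Q)=\rho(Q)$\;
  \lIf{no job of $Z$ precedes $y$}{\Return a visited merge of least score}
  Let $z$ be the last job of $Z$ that precedes $y$, and move $z$ directly after $y$\;
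}
\end{algorithm}

\begin{lemma}[Sweep]
\label{lem:sweep}
Algorithm~\ref{alg:sweep} visits at most $km$ merges and returns one of minimum
score among all merges of $Z$ and $Y$.
\end{lemma}

\begin{proof}
The moved job passes only jobs of $Y$, so $Q$ remains a merge. Initially there
are $(k-1)m$ pairs in which a job of $Z$ precedes a job of $Y$, and each move
reduces their number. Hence at most $(k-1)m+1\le km$ merges are visited.

Fix a merge $R$ of minimum score. Call $Q$ \emph{safe} if no job of $Z$ has more
predecessors from $Y$ in $Q$ than in $R$. The initial merge is safe, and in a
safe merge no job of $Z$ completes later than in $R$.

Suppose that the current merge $Q$ is safe. If $\rho(Q)\le\rho(R)$, then
$g(Q)\le g(R)$ and we are done. Otherwise the chosen job $y$ satisfies
$L_y(Q)>\rho(R)\ge L_y(R)$, so more jobs of $Z$ precede $y$ in $Q$ than in $R$.
Thus the algorithm does not stop, and the job $z$ that it selects comes after
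$y$ in $R$. Placing $z$ directly after $y$ therefore gives another safe merge.
Since the algorithm terminates, the first case must eventually occur.
\end{proof}

\begin{theorem}
\label{thm:xp}
An optimal schedule for $k$-sum lateness can be found in $O(kn^{k+1})$ time.
\end{theorem}

\begin{proof}
For every list $Z$ of $k-1$ distinct jobs, let $Y$ list the other jobs in \EDD{}
order, and run the sweep. Output a merge $Q$ of least score over all runs.

In one run, $Z$ lists $X_{k-1}$ in the order of $S$. By
Theorem~\ref{thm:block}, $S$ is a merge for this run. It has $\rho(S)=\theta$,
so its score is $f_\theta(S)=\lambda_k(S)$. Lemma~\ref{lem:sweep} now gives
$\lambda_k(Q)\le g(Q)\le\lambda_k(S)$, and $Q$ is optimal.

There are at most $n^{k-1}$ runs. Each visits at most $kn$ merges and spends
$O(n)$ time on each of them.
\end{proof}

\subsubsection{FPT algorithm for \texorpdfstring{$D+k$}{D+k}}

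So far we have used only the order of the jobs outside $X_{k-1}$. The rest of
Theorem~\ref{thm:block} reduces both the number of runs and their length.

\begin{theorem}
\label{thm:fpt}
An optimal schedule for $k$-sum lateness can be found in $O(n\log n+k^2D^k)$
time, and hence in $O(n\log n+k^2n^k)$ time.
\end{theorem}

\begin{proof}
We make three changes to the algorithm of Theorem~\ref{thm:xp}.

\emph{Fewer runs.} By Properties~1 and~3, the list of $X_{k-1}$ in the order of
$S$ is determined by the word in $[D]^{k-1}$ that records the classes of its
jobs. Indeed, if the letter $h$ occurs $c$ times, its occurrences stand for the
last $c$ jobs of $J_h$, in order. We try only the lists $Z$ encoded in this way,
skipping words in which some letter $h$ occurs more than $|J_h|$ times.

\emph{Fewer steps.} Replace each nonempty set $J_h\setminus Z$ by one job with
due date $\delta_h$ and the same total processing time. Let $Y$ list these
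$m\le D$ jobs by due date. A merge expands to a schedule of $\Jobs$ by writing
out each replaced set in the order $\prec_p$. This preserves the score, because
the lateness of a new job is the largest lateness among the jobs it replaces. By
Properties~1 and~2, $S$ is such an expansion in the run for $X_{k-1}$, so the
output remains optimal.

After we sort the jobs and compute prefix sums once, in $O(n\log n)$ time, the
lists for a word can be built in $O(k+D)$ time. Each run has at most $kD$ steps
of cost $O(k+D)$. This already gives the bound $O(n\log n+k(k+D)D^k)$.

\emph{Faster steps.} Store a merge as the numbers $b_1\le\dots\le b_{k-1}$,
where $b_a$ counts the jobs of $Y$ before $z_a$. Put $b_0=0$ and $b_k=m$. Let
$P_Z(a)$ and $P_Y(b)$ be the total processing times of the first $a$ jobs of $Z$
and the first $b$ jobs of $Y$. Then
\begin{align*}
L_{z_a}(Q)&=P_Z(a)+P_Y(b_a)-d_{z_a}
  &&(1\le a<k),\\
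L_{y_b}(Q)&=P_Z(a)+\bigl(P_Y(b)-d_{y_b}\bigr)
  &&(0\le a<k,\ b_a<b\le b_{a+1}).
\end{align*}
An array of $m$ numbers can be preprocessed in $O(m)$ time so that the position
of a maximum in any given interval is found in $O(1)$ time \cite{BF}. Apply this
to the array $(P_Y(b)-d_{y_b})_{b\in[m]}$, which is fixed during a run. At most
$k$ queries then find $\rho(Q)$, a job $y_b$ attaining it, and the index $a$
with $b_a<b\le b_{a+1}$. The sweep stops if $a=0$ and otherwise sets
$b_a\leftarrow b$. A step thus takes $O(k)$ time, including computing the score
and saving the best merge.

The at most $D^{k-1}$ runs now cost $O(k^2D)$ each, and expanding the best merge
costs $O(n)$.
\end{proof}

\subsubsection{Consequence for top-\texorpdfstring{$k$}{k} tardiness}

\begin{corollary}
\label{cor:tardiness}
A schedule minimizing $\tau_k$ can be found in $O(n\log n+k^2(D+1)^k)$ time. For
every fixed $k\ge2$, this is $O(n^k)$.
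\end{corollary}

\begin{proof}
We repeat the reduction of \cite[Proposition~3.1]{AS}. Add $k$ dummy jobs with
$p_j=d_j=0$. Let $Q$ be a schedule of the enlarged instance, and let $R$ be its
restriction to $\Jobs$. Each original job has the same lateness in $Q$ and $R$.
The dummy jobs have nonnegative lateness, which is zero if they come first.
Since $\tau_k(R)$ is the sum of the $k$ largest numbers among the lateness
values of $R$ and $k$ extra zeros, we have $\lambda_k(Q)\ge\tau_k(R)$, with
equality if the dummy jobs come first. An optimal $Q$ therefore restricts to a
minimizer of $\tau_k$. Apply Theorem~\ref{thm:fpt} to the enlarged instance,
which has at most $2n$ jobs and at most $D+1$ distinct due dates.
\end{proof}

\section{Conclusions and open problems}
\label{sec:conclusions}

The block--island decomposition follows from two facts about the canonical
optimum. If a job runs ahead of one that is earlier in the \EDD{} order, then it
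is the shorter of the two, and postponing it past the other would raise its
lateness above $\theta$. Once the $k-1$ jobs of largest lateness and their order
are known, a greedy sweep completes an optimal schedule.

The enumeration of those jobs is the only part of our algorithms that is
exponential in $k$. We do not know whether the problem is fixed-parameter
tractable in $k$ alone. The same question for $D$ alone, raised in \cite{AS}, is
also not settled here.

\begin{thebibliography}{10}

\bibitem{AMPP}
A.~Agnetis, P.~B. Mirchandani, D.~Pacciarelli, and A.~Pacifici.
Scheduling problems with two competing agents.
\emph{Operations Research}, 52(2):229--242, 2004.

\bibitem{AS}
R.~Arancibia-Castillo and J.~A. Soto.
The $k$-sum lateness problem on a single machine.
arXiv:2607.15462, 2026.

\bibitem{BF}
M.~A. Bender and M.~Farach-Colton.
The LCA problem revisited.
In \emph{LATIN 2000}, LNCS 1776, pages 88--94. Springer, 2000.

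\bibitem{Elmaghraby}
S.~E. Elmaghraby.
The one-machine sequencing problem with delay costs.
\emph{Journal of Industrial Engineering}, 19:105--108, 1968.

\bibitem{Emmons}
H.~Emmons.
One-machine sequencing to minimize certain functions of job tardiness.
\emph{Operations Research}, 17(4):701--715, 1969.

\bibitem{Jackson}
J.~R. Jackson.
Scheduling a production line to minimize maximum tardiness.
Research Report 43, Management Science Research Project, UCLA, 1955.

\bibitem{Lawler}
E.~L. Lawler.
A ``pseudopolynomial'' algorithm for sequencing jobs to minimize total tardiness.
\emph{Annals of Discrete Mathematics}, 1:331--342, 1977.

\bibitem{OT}
W.~Ogryczak and A.~Tamir.
Minimizing the sum of the $k$ largest functions in linear time.
\emph{Information Processing Letters}, 85(3):117--122, 2003.

\bibitem{Smith}
W.~E. Smith.
Various optimizers for single-stage production.
\emph{Naval Research Logistics Quarterly}, 3:59--66, 1956.

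\bibitem{Woeginger}
G.~Woeginger.
On minimizing the sum of $k$ tardinesses.
\emph{Information Processing Letters}, 38(5):253--256, 1991.

\end{thebibliography}

\end{document}
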